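# Reachability analysis of first-order definable pushdown systems beyond oligomorphic atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Lasota proved that backward reachability in first-order definable pushdown systems effectively preserves regularity, provided that the underlying structure is oligomorphic and has a decidable theory. We obtain the same conclusion for the strictly larger class of *elastic structures*. This covers the integer and rational Urysohn spaces and all finitely bounded homogeneous metric structures, even though plain saturation may diverge over them. For these structures reachability is ExpTime-complete. In contrast, over the integer Urysohn space the worst-case size of the automaton of predecessors is a tower of exponentials of height linear in the number of variables. Finally, we replace oligomorphicity by the bare assumption that regularity is preserved. We show that reachability stays decidable, but the automaton of predecessors need not be computable.

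## 1 Introduction

**Context.** The predecessors of a regular set of configurations of a pushdown system (PDS) form a regular set, and the saturation algorithm computes an automaton for them [5, 14]. Murawski, Ramsay and Tzevelekos [18] extended this to registers with equality tests. Clemente and Lasota [8] allowed the states, stack symbols and rules to be first-order definable in a structure $\mathbb A$ of *atoms*. Their main theorem says that saturation still works when $\mathbb A$ has a decidable theory and is *oligomorphic*, i.e., every $\mathbb A^n$ has finitely many orbits under automorphisms.

Oligomorphicity excludes data that carry an unbounded quantity, such as a distance. The results we know for such data restrict the rules. This is the case for timed pushdown automata [9, 10], for Datalog with gap-order constraints [22], and for limit Datalog [6, 16]. Some restriction is unavoidable there, since first-order rules over $(\mathbb Q,\le,+1)$ or $(\mathbb Z,\le)$ simulate counter machines. Nor is it enough to have finitely many orbits of tuples of each bounded diameter, in the spirit of [3], because the integer line has this property.

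We keep arbitrary first-order rules and weaken the assumption on the atoms. In our basic example, atoms are points of a generic metric space, and rules compare distances with constants. A run can then accumulate unbounded distances, so saturation need not stop. We show that its limit is nevertheless definable and computable.

**Contributions and organization.** Sec. 2 recalls the model, and Sec. 3 introduces elastic atoms, which include all oligomorphic ones. In Sec. 4 we prove our main result: elastic atoms with a decidable theory effectively preserve regularity. In Sec. 5 we extend the ExpTime bound of [8] to tractable elastic atoms, and we give matching tower bounds on the automaton of predecessors. Sec. 6 contains examples. In Sec. 7 we show that elasticity is also necessary within Cherlin's catalogue of metrically homogeneous graphs. There we also refute the strongest candidate generalization of the theorem of [8]: preservation of regularity and a decidable theory do not imply effective preservation.

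Several tools come from elsewhere. Regions and zones are modelled on those of timed automata [1]. The game in Sec. 4 adapts Bojańczyk's limitedness game [4], which builds on the work of Colcombet and Löding on trees [11]. The iteration of thresholds is in the style of Rackoff [21], and the lower bound uses Stockmeyer's idea of yardsticks [23].

## 2 Preliminaries

**Definable pushdown systems.** Fix a countably infinite structure $\mathbb A$ over a computable, possibly infinite, vocabulary with equality. Formulas have no parameters. An *FO-definable set* is a finite disjoint union of first-order definable subsets of powers of $\mathbb A$, and it is represented by the defining formulas.

Following [8], an *FO-definable PDS* $\mathcal P$ consists of FO-definable sets $\Gamma$ and $P$ and FO-definable relations
$$\rho^{\rm pop}\subseteq P\times\Gamma\times P,\qquad \rho^{\rm push}\subseteq P\times\Gamma\times P\times\Gamma\times\Gamma .$$
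A pop rule $(p,a,q)$ allows the steps $(p,aw)\to(q,w)$, and a push rule $(p,a,q,b,c)$ allows the steps $(p,aw)\to(q,bcw)$.

An FO-definable NFA $(\Gamma,Q,F,\delta)$ with $P\subseteq Q$ recognizes the configurations $(p,w)$ such that $w$ is accepted from $p$. Such sets are called *regular*. We may assume that no transition enters $P$. Write $\mathrm{Reach}^{-1}_{\mathcal P}(C)$ for the set of configurations from which $C$ is reachable.

We say that $\mathbb A$ *preserves regularity* if $\mathrm{Reach}^{-1}_{\mathcal P}(C)$ is regular for all $\mathcal P$ and all regular $C$. It does so *effectively* if an NFA for this set is computable. The *reachability problem* asks whether $\mathrm{Reach}^{-1}_{\mathcal P}(C)$ meets another given regular set.

**Saturation.** For $\alpha\subseteq Q\times\Gamma\times Q$, let $\mathrm{forced}(\alpha)$ contain $(p,a,q)$ whenever $(p,a,p',b,c)\in\rho^{\rm push}$ and $(p',b,q'),(q',c,q)\in\alpha$. Let $\delta^*$ be the least relation that contains $\delta\cup\rho^{\rm pop}$ and is closed under $\mathrm{forced}$. Over any atoms, the automaton $(\Gamma,Q,F,\delta^*)$ recognizes $\mathrm{Reach}^{-1}_{\mathcal P}(C)$. This is the classical correctness statement [5, 14], whose proof does not use finiteness; see [8, Sec. 4]. The difficulty is to define $\delta^*$ by formulas.

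**Example 1.** The *integer Urysohn space* $\mathbb U$ is the Fraïssé limit of the finite metric spaces with integer distances. Its vocabulary has the tests $d(x,y)\le c$ for $c\in\mathbb N$. All of them are definable from the graph relation $d(x,y)=1$.

Take one state $p$ and $\Gamma=\mathbb U^2$. A symbol $(x,y)$ may be popped if $d(x,y)\le1$, and it may be replaced by $(x,z)(z,y)$ for any $z$. Let $C=\{(p,\varepsilon)\}$. After $i$ rounds, saturation has found exactly the symbols with $d(x,y)\le 2^i$. Hence it never terminates.

**Horn systems.** A *Horn system* is a finite set of clauses
$$X_0(\vec x_0)\leftarrow\varphi(\vec x_0,\dots,\vec x_r)\wedge X_1(\vec x_1)\wedge\dots\wedge X_r(\vec x_r)\qquad(r\ge0).\tag{1}$$
The $X_i$ are unknown relations on atoms, and the *constraint* $\varphi$ is a first-order formula. We take all variables of $\vec x_0,\dots,\vec x_r$ to be distinct, moving equalities and auxiliary variables into $\varphi$. We write $R_X$ for the value of $X$ in the least solution.

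**Lemma 2.** *$\mathbb A$ (effectively) preserves regularity if, and only if, least solutions of Horn systems are (effectively) definable. Reachability reduces in polynomial time to nonemptiness of some $R_X$.*

*Proof.* The definition of $\delta^*$ is a Horn system, with one unknown for each component of $Q\times\Gamma\times Q$. This gives the "if" direction. Further clauses describe, by induction on words, the pairs of states from which the saturated automaton and a second NFA accept a common word. This gives the reduction.

Conversely, auxiliary unknowns bring a Horn system to a form where $r\in\{0,2\}$ in all clauses. Take one state $p$, and take the facts $X(a)$ as stack symbols. Read the clauses with $r=0$ as pop rules and the others as push rules. Then $a\in R_X$ exactly when $(p,X(a))\to^*(p,\varepsilon)$. Finally, the one-letter words accepted by an FO-definable NFA form an effectively definable set. ∎

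## 3 Elastic atoms

**Measures and regions.** Suppose that the vocabulary of $\mathbb A$ has two parts.

- The *base relations* include equality. The *base type* of a tuple is its quantifier-free type in these relations. For each $n$, we require that $n$-tuples have finitely many base types.
- The *tests* have the form $g(\vec x)\le c$, where $c\in\mathbb N$ and $g:\mathbb A^r\to\mathbb N$ is a *measure*. For each $r\ge1$ there is a finite, computable list of measures.

A *term* is a measure applied to pairwise distinct variables. Tests with repeated variables are expressed using quantifiers and equality. There are finitely many terms over $n$ variables, and $\mathrm{val}(a)$ denotes the vector of their values on $a\in\mathbb A^n$. Vectors are compared pointwise.

The *$K$-profile* of a vector $u$ is $\min(u,K+1)$, and that of a tuple $a$ is the $K$-profile of $\mathrm{val}(a)$. Write $a\sim_K a'$ if $a$ and $a'$ have the same base type and the same $K$-profile. Write $a'\preceq_K a$ if moreover $\mathrm{val}(a')\le\mathrm{val}(a)$.

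The classes of $\sim_K$ are the *$K$-regions*. There are finitely many in each dimension, and each is quantifier-free definable. A union of $K$-regions is *$K$-closed*, and $\mathrm{cl}_K(S)$ is the least $K$-closed superset of $S$.

**Laws.** A *sum* is an expression $c+e_1+\dots+e_j$, where $c,j\in\mathbb N$ and the $e_i$ are terms. Its *length* is $c+j$. A *law* is an inequality $e\le\pi$ that is valid in $\mathbb A$, where $e$ is a term and $\pi$ is a sum. We fix, computably in $n$, a finite set of laws over $n$ variables.

A *valuation* is a map from terms to $\mathbb N\cup\{\infty\}$ that satisfies these laws. If $u$ is a valuation, then so is $\min(u,M)$ for every $M\in\mathbb N$. For $\mathbb U$ the laws are symmetry and the triangle inequality, so the finite valuations are the integer pseudometrics.

**Definition 3.** $\mathbb A$ is *elastic* if, for some choice of laws and some $\kappa\ge1$, the following hold.

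- *Stretching.* If a finite valuation $u$ has the same $\kappa$-profile as a tuple $a$, then $u=\mathrm{val}(a')$ for some $a'$ of the same base type as $a$.
- *Contraction.* If $K\ge\kappa$ and $a'\preceq_K a$, then for every atom $b$ there is an atom $b'$ with $a'b'\preceq_K ab$.

We also call a structure elastic if it takes this form after a computable change of vocabulary that preserves the definable sets.

Stretching says that large values are constrained only by the laws. Contraction says that lowering large values never prevents a tuple from being extended. We check in Sec. 6 that $\mathbb U$ is elastic. It is not oligomorphic, since pairs at different distances lie in different orbits.

**Proposition 4.** *Every oligomorphic structure is elastic.*

*Proof.* Take one base relation for every formula, and no measures. Stretching is trivial. By the Ryll-Nardzewski theorem, the base types are exactly the orbits. Thus there are finitely many in each dimension, and contraction is witnessed by an automorphism. ∎

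For the rest of this section, $\mathbb A$ is elastic and $K\ge\kappa$.

**Lemma 5.** *Over $n$ variables, one can compute a number $D_n\ge2$ and, for each term $e$, a finite set $\mathrm{Exp}(e)$ of sums of length at most $D_n$, with the following property. For every map $u$ from terms to $\mathbb N\cup\{\infty\}$, the greatest valuation below $u$ is*
$$u^{\downarrow}(e)=\min_{\pi\in\mathrm{Exp}(e)}\pi(u).$$
*If there are $k$ terms and the right-hand sides of laws have length at most $h$, where $h\ge2$, then one can take $D_n=h^{k+1}$.*

*Proof.* An *expansion* of $e$ is a sum obtained from $e$ by repeatedly replacing a term with the right-hand side of one of its laws. The minimum of $\pi(u)$ over all expansions $\pi$ of $e$ defines a valuation. This valuation lies below $u$ and above every valuation below $u$.

View an expansion as a tree. If a term occurs twice on a branch, replacing the larger subtree by the smaller one does not increase the value. So it suffices to let $\mathrm{Exp}(e)$ contain the expansions of depth at most $k$. ∎

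We may assume that $D_n$ is nondecreasing in $n$. The next lemma combines the two axioms.

**Lemma 6.** *Let $a,b$ be tuples, and let $v$ be a valuation with the same $K$-profile as $ab$. Suppose that $a'\sim_K a$ and that $\mathrm{val}(a')\le v$ on the terms over the positions of $a$. Then there is a tuple $b'$ with $a'b'\sim_K ab$ and $\mathrm{val}(a'b')\le v$.*

*Proof.* Choose $M>K$ above all values of $a'$. Stretching gives $a''b''\sim_K ab$ with $\mathrm{val}(a''b'')=\min(v,M)$. Then $a'\preceq_K a''$. Apply contraction once for each entry of $b''$. ∎

**Lemma 7.**

1. *A formula with $n$ variables, quantifier rank $q$, and constants at most $c$ defines a $K$-closed set for $K=\max(\kappa,c)\cdot D_n^q$.*
2. *If the theory of $\mathbb A$ is decidable, then a formula for $\mathrm{cl}_K(S)$ is computable from $K$ and a formula for $S$.*

*Proof.* (1) Atomic formulas and Boolean connectives are immediate. It remains to show that if $\varphi(\vec x,y)$ is $K$-closed, then $\exists y\,\varphi$ is $D_nK$-closed.

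Let $\varphi(a,b)$ hold and let $a'\sim_{D_nK}a$. Obtain $u$ from $\mathrm{val}(ab)$ by changing all values above $K$ to $\infty$. Since $\mathrm{val}(ab)\le u^\downarrow\le u$, the valuation $u^\downarrow$ has the $K$-profile of $ab$. By Lemma 5, its finite values are at most $D_nK$. Hence $a$ and $a'$ agree on every term where $u^\downarrow$ is finite, and so $\mathrm{val}(a')\le u^\downarrow$. Lemma 6 gives $b'$ with $a'b'\sim_K ab$, and thus $\varphi(a',b')$ holds.

(2) Compute $K'\ge K$ such that $S$ is $K'$-closed. Then $S$ is a finite union of sets
$$S_{\beta,u}=\{a: a\text{ satisfies }\beta\text{ and has }K'\text{-profile }u\},$$
where $\beta$ is a quantifier-free base formula and $u\le K'+1$ is a valuation. Such a representation can be found by enumeration, because equivalence of formulas is decidable. By stretching, $\mathrm{cl}_K(S_{\beta,u})$ consists of all tuples that satisfy $\beta$ and have the same $K$-profile as $u$. ∎

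## 4 Preservation of regularity I: Elastic atoms

**Theorem 8.** *Every elastic structure $\mathbb A$ preserves regularity. If the first-order theory of $\mathbb A$ is decidable, then from an FO-definable PDS $\mathcal P$ and an FO-definable NFA recognizing $C$ one can compute an FO-definable NFA recognizing $\mathrm{Reach}^{-1}_{\mathcal P}(C)$.*

By Proposition 4, this contains the main theorem of [8]. As in that theorem, the number of base types in each dimension need not be computable.

The algorithm is shown in Fig. 1. It differs from plain saturation by applying $\mathrm{cl}_L$ in each round, which forces termination. Our task is to compute a threshold $L$ for which this adds no wrong transition.

```
(0)  compute the threshold L of Proposition 11
(1)  δ' := cl_L(δ ∪ ρ^pop)
(2)  repeat
(3)      δ' := δ' ∪ cl_L(forced(δ'))
(4)  until forced(δ') ⊆ δ'
```
*Figure 1. Saturation with closure.*

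We argue for an arbitrary Horn system. Decidability of the theory is used only for the claims of computability.

**Zones.** Fix any $K\ge\kappa$ for which all constraints are $K$-closed. Split the clauses so that each constraint determines the $K$-profile of $\vec x_0\cdots\vec x_r$. This does not change the least solution. A term is *small* in a profile if its value is at most $K$, and *large* otherwise.

A *tree* $t$ for $X_0$ consists of a clause (1) and trees $t_1,\dots,t_r$ for $X_1,\dots,X_r$. All trees are finite. We define the set derived by $t$, and an approximation of it:
$$\begin{aligned}
R_t&=\{a_0:\varphi(a_0,\dots,a_r)\text{ for some }a_1\in R_{t_1},\dots,a_r\in R_{t_r}\},\\
Z_t&=\mathrm{cl}_K\{a_0:\varphi(a_0,\dots,a_r)\text{ for some }a_1\in Z_{t_1},\dots,a_r\in Z_{t_r}\}.
\end{aligned}$$
Then $R_X$ is the union of the sets $R_t$ over all trees for $X$. Also $R_t\subseteq Z_t$, and all tuples of $Z_t$ have the same profile. Call $t$ *feasible* if $Z_t\ne\emptyset$. Subtrees of feasible trees are feasible.

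For feasible $t$ we define inductively a vector $b_t$ of upper bounds on the terms over $\vec x_0$. First define $u_t$ on the terms of the root clause:

- on the terms over $\vec x_i$, for $i\ge1$, it equals $b_{t_i}$;
- on every other small term, it equals the value prescribed by the clause;
- on the remaining terms, it equals $\infty$.

Let $b_t$ be the restriction of $u_t^\downarrow$ to the terms over $\vec x_0$.

**Proposition 9.** *For feasible $t$, the vector $b_t$ has the $K$-profile of the tuples in $Z_t$, and*
$$R_t=\{a\in Z_t:\mathrm{val}(a)\le b_t\},\qquad \mathrm{cl}_K(R_t)=Z_t .$$

*Proof.* We use induction on $t$. Let $w$ be the profile prescribed by the root clause. By feasibility, $w$ is a valuation, and its restriction to $\vec x_i$ is the profile of $Z_{t_i}$. By induction, $u_t$ has profile $w$. Thus $w\le u_t^\downarrow\le u_t$, so $u_t^\downarrow$ has profile $w$ too. This proves the first claim.

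Let $a_0\in R_t$, with witnesses $a_1,\dots,a_r$. By induction, $\mathrm{val}(a_0\cdots a_r)$ is a valuation below $u_t$. It is therefore below $u_t^\downarrow$, and so $\mathrm{val}(a_0)\le b_t$.

Conversely, let $a'_0\in Z_t$ satisfy $\mathrm{val}(a'_0)\le b_t$. Choose $a_0\sim_K a_0'$ and $a_i\in Z_{t_i}$ that together satisfy $\varphi$. Lemma 6, applied to $u_t^\downarrow$, gives $a'_0\cdots a'_r\sim_K a_0\cdots a_r$ with $\mathrm{val}(a_i')\le b_{t_i}$ for $i\ge1$. The constraint and the sets $Z_{t_i}$ are $K$-closed. So the new tuple satisfies $\varphi$, and $a'_i\in R_{t_i}$ by induction. Hence $a'_0\in R_t$.

Finally, by stretching, every region in $Z_t$ contains a tuple whose value vector equals its profile. This vector is below $b_t$, so the tuple belongs to $R_t$. ∎

**A gap property.** The central step says that bounds which are all sufficiently large can be made arbitrarily large simultaneously.

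**Proposition 10.** *One can compute a number $G(K)>K$ with the following property. If $t$ is a feasible tree for $X$ and $b_t(e)>G(K)$ for all large terms $e$, then $Z_t\subseteq R_X$.*

*Proof.* The *state* of a feasible tree $t$ for $X$ is the pair $(X,Z_t)$. It is determined by the root clause and the states of the children. There are finitely many states. By Lemma 7 and the decidability of equivalence, we can compute them by applying clauses until no new state appears. Let $N$ be their number, let $k$ bound the number of terms of a clause, and let $n$ bound its number of variables.

Call a state *bounded* if there is an $M$ such that every tree $t$ in this state has a large term $e$ with $b_t(e)<M$. Suppose that $(X,Z)$ is not bounded, and let $a\in Z$. Then some tree $t$ in this state has $b_t\ge\mathrm{val}(a)$, so $a\in R_X$ by Proposition 9. It therefore suffices to compute $G(K)$ such that every tree in a bounded state has a large term with $b_t(e)\le G(K)$.

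Consider a clause and a large term $e$ over $\vec x_0$. In each sum of $\mathrm{Exp}(e)$, substitute the values of the small terms. Discard the sums containing a large term that is not over one of $\vec x_1,\dots,\vec x_r$, since they evaluate to $\infty$. Call the remaining sums the *options* of $e$. They have length at most $E=D_nK$, and
$$b_t(e)=\min\{\pi(b_{t_1},\dots,b_{t_r}):\pi\text{ is an option of }e\},\tag{2}$$
where $\min\emptyset=\infty$. An option is *constant* if it contains no term.

*The game.* There are two players, Builder and Blocker. A position is a state together with a nonempty set $S$ of its large terms. A round is played as follows.

1. Builder chooses a clause and child states that produce the current state, such that no $e\in S$ has a constant option. For each $e\in S$ and each option $\pi$ of $e$, she chooses a term $e'$ of $\pi$. This creates a *link* from $e$ to $e'$. The link is *strict* unless $\pi$ is just $e'$.
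2. Blocker chooses a child and a nonempty set of links ending in terms of this child. The new position consists of the state of the child and the ends of the chosen links.

A player who cannot move loses. A *thread* is a sequence of links chosen by Blocker in consecutive rounds, each starting where the previous one ends. Builder wins an infinite play if some thread has infinitely many strict links.

Fix a bounded state, and start the game with $S$ the set of all its large terms.

*Step 1: Blocker wins.* He maintains a *demand* $\mu:S\to\mathbb N_{>0}$ such that no tree in the current state satisfies $b_t\ge\mu$ on $S$. Initially $\mu$ is constantly $M$.

After Builder's move, give each link from $e$ the weight $\mu(e)-1$ if it is strict, and $\mu(e)$ otherwise. Let $\mu'(e')$ be the greatest weight of a link into $e'$, or $0$ if there is none.

Suppose that each child state had a tree whose bounds are at least $\mu'$. Combine these trees using the chosen clause. Bounds on large terms are positive, so an option with a strict link to $e'$ has value at least $\mu'(e')+1$. Thus every option of every $e\in S$ has value at least $\mu(e)$. By (2), this contradicts the invariant.

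Hence some child state has no tree meeting $\mu'$. Every state has some tree, so $\mu'$ is not identically zero on this child. Blocker chooses this child, and the links into it whose weight is positive and equal to $\mu'$ at their end. The invariant then holds for $\mu'$. Along a thread the demand never increases, and it decreases at each strict link. So Blocker wins.

*Step 2: a uniform bound on threads.* Builder's winning condition is recognized by a nondeterministic Büchi automaton with $O(k)$ states, which reads sets of links and guesses a thread. This automaton has an equivalent deterministic parity automaton with $s=2^{O(k\log(k+1))}$ states [20]. Parity games are positionally determined [12]. Therefore Blocker has a winning strategy that depends only on the position, the state of the parity automaton, and Builder's current move.

Under this strategy, no thread has more than $B=N\cdot2^k\cdot s\cdot k$ strict links. Otherwise two strict links of a thread start at the same term, in rounds with the same position and automaton state. Builder can repeat the moves between these rounds forever. Blocker then repeats his answers, and Builder wins.

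*Step 3: the threshold.* Put $G(K)=E^{B+1}$. Suppose that a tree $t$ in our state has $b_t(e)>G(K)$ for all large $e$. Let Builder play against the strategy of Step 2 by following $t$ downwards. In each option she picks a term whose bound is greatest.

By (2), the bound does not decrease along a non-strict link, and it is divided by at most $E$ along a strict one. Every term of a later position is the end of a thread that starts in the first round. Its bound therefore exceeds $E$, so it has no constant option. Thus Builder can always move. Since $t$ is finite, Blocker eventually cannot move, which is a contradiction. ∎

Proposition 10 says nothing about tuples with values between $K$ and $G(K)$. We handle them by applying it at several scales.

**Proposition 11.** *For every Horn system one can compute $L\ge\kappa$ such that all sets $R_X$ are $L$-closed.*

*Proof.* By Lemma 7, compute $K_0\ge\kappa$ for which all constraints are $K_0$-closed. Put $K_{j+1}=G(K_j)$ and $L=K_k$, where $k$ bounds the number of terms of a clause.

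Let $a\in R_X$. Since $a$ has at most $k$ values, one of the windows $(K_j,K_{j+1}]$ with $0\le j\le k$ contains none of them. Work with $K=K_j$, and choose a tree $t$ with $a\in R_t$. For each large term $e$ we have $b_t(e)\ge\mathrm{val}(a)(e)>G(K)$. By Proposition 10, $Z_t\subseteq R_X$. So $R_X$ contains the $K_j$-region of $a$, and hence its $L$-region. ∎

*Proof of Theorem 8.* Apply Proposition 11 to the Horn system defining $\delta^*$. The relation $\delta^*$ is $L$-closed, hence definable.

If the theory is decidable, every step in Fig. 1 is effective by Lemma 7. The loop terminates, since $\delta'$ is a growing union of $L$-regions. As $\delta^*$ is $L$-closed, the inclusion $\delta'\subseteq\delta^*$ is an invariant. On termination $\delta'$ is closed under $\mathrm{forced}$, so $\delta'=\delta^*$. ∎

**Example 12.** In Example 1, the new algorithm follows plain saturation until $2^i>L$. The closure then adds all remaining symbols, and the algorithm stops. The resulting automaton accepts every configuration, which is correct because the graph of $\mathbb U$ is connected.

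## 5 Preservation of regularity II: Tractable atoms

Call an elastic structure *tractable* if it satisfies three conditions.

- It has finitely many base relations and measures.
- Its laws are the injective renamings of finitely many inequalities.
- Its *region problem* is in PTime. This problem asks whether given truth values of all atomic base formulas and a given $K$-profile, with $K\ge\kappa$, are realized by some tuple.

All numbers are written in binary. The *size* of an input is the total size of its formulas, and its *width* is the greatest number of variables in one of them.

A homogeneous structure over a finite relational vocabulary, with a PTime induced substructure problem, is tractable with no measures. So the next theorem extends the ExpTime bound of [8].

**Theorem 13.** *Over every tractable elastic structure, the reachability problem is ExpTime-complete.*

*Proof.* Hardness holds already with equality alone [18]. For the upper bound, let $m$ be the input size, and pass to a Horn system by Lemma 2. There are polynomially many terms. By Lemmas 5 and 7, all subformulas of all constraints are $K$-closed for some $K\le2^{\mathrm{poly}(m)}$. There are $2^{\mathrm{poly}(m)}$ regions in the relevant dimensions, and we can list them in exponential time.

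Represent each subformula by its set of regions. Boolean connectives become set operations. An existential quantifier restricts each region to the remaining variables. This is exact because the projection is known to be $K$-closed.

Now start from empty relations and apply the clauses repeatedly, taking $\mathrm{cl}_K$ after each application. Each step is again an operation on lists of regions, and the iteration stabilizes after exponentially many steps. Clauses and closure commute with unions, so the limit for $X$ is the union of the sets $Z_t$ over all trees for $X$. By Proposition 9, this is $\mathrm{cl}_K(R_X)$, which is empty exactly when $R_X$ is. ∎

The evaluation of formulas in this proof also shows that an elastic structure has a decidable theory whenever it has finitely many base relations and a decidable region problem.

Thus one small threshold suffices for deciding reachability. The exact set of predecessors, however, requires the iterated thresholds of Proposition 11. Let $\exp_0(m)=m$ and $\exp_{h+1}(m)=2^{\exp_h(m)}$, and put $T_h=\exp_h(1)$.

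**Theorem 14.**

1. *Over a tractable elastic structure, for inputs of size $m$ and width $n$, the automaton of Theorem 8 is computable in time $\exp_{\mathrm{poly}(n)}(m)$. If the only measure is a metric, time $\exp_{O(n)}(m)$ suffices.*
2. *Over $\mathbb U$ there are PDS $\mathcal P_n$ of size $\mathrm{poly}(n)$ and width $O(n)$, with one state $p$, such that for large $n$ every FO-definable NFA for $\mathrm{Reach}^{-1}_{\mathcal P_n}(\{(p,\varepsilon)\})$ has size at least $T_{n-2}$.*

*Proof.* (1) There are at most $(K+2)^{\mathrm{poly}(n)}$ relevant $K$-regions, and a state in Proposition 10 is an unknown with a set of regions. So we can take $G(K)=\exp_{O(1)}(K+m)$. Proposition 11 iterates this function $\mathrm{poly}(n)$ times. We then run Fig. 1 on lists of $L$-regions.

For a single metric, fewer windows suffice. Consider a tuple of $r=O(n)$ points, and a minimum spanning tree on it with edge lengths $\ell_1,\dots,\ell_{r-1}$. The distance between two points lies in $[\ell_i,r\ell_i]$, where $\ell_i$ is the greatest edge length on the tree path between them. We may assume that $K_{j+1}\ge rK_j$, so each such interval meets at most two windows. Hence one of the first $2r-1$ windows contains no distance.

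(2) We give a Horn system. Every unknown has additional arguments $s_0,t_0,\dots,s_{n-1},t_{n-1}$, which are passed on unchanged and omitted from the notation. For $0\le i<n$, the clauses are
$$\begin{aligned}
W_0(x,y,x',y')&\leftarrow x=y\wedge x'=y',\\
V_i(z,x,y,x',y')&\leftarrow x=y\wedge x'=y',\\
V_i(z,x,y,x',y')&\leftarrow W_i(z,t_i,s_i,z')\wedge V_i(z',x,u,x',u')\\
&\qquad\wedge\ d(u,v)+d(u',v')\le1\ \wedge\ V_i(z',v,y,v',y'),\\
W_{i+1}(x,y,x',y')&\leftarrow V_i(t_i,x,y,x',y').
\end{aligned}$$
The inequality abbreviates a Boolean combination of tests.

Suppose that $d(s_i,t_i)=T_i$ for all $i<n$, and write $\sigma=d(x,y)+d(x',y')$. We claim that $W_i(x,y,x',y')$ holds exactly when $\sigma<T_i$. This is clear for $i=0$. Assume it for $i$.

If $W_i(z,t_i,s_i,z')$ holds, then
$$d(z,t_i)+d(s_i,z')<d(s_i,t_i)\le d(s_i,z)+d(z,t_i).$$
So $z'$ is strictly closer to $s_i$ than $z$ is. By induction on derivations, $V_i(z,x,y,x',y')$ implies $\sigma\le2^{d(s_i,z)}-1$.

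Conversely, let $z$ lie on a shortest path from $s_i$ to $t_i$, at distance $j$ from $s_i$, and let $\sigma<2^j$. We derive $V_i(z,x,y,x',y')$ by induction on $j$. If $\sigma=0$, use the second clause. Otherwise let $z'$ precede $z$ on the path, so that $W_i(z,t_i,s_i,z')$ holds. Consider the $\sigma$ unit steps that move $x$ to $y$ and then $x'$ to $y'$. Split them into fewer than $2^{j-1}$ steps, one step, and again fewer than $2^{j-1}$ steps. The third clause now applies.

Taking $z=t_i$ in both directions proves the claim for $i+1$.

Now place the groups $\{s_i,t_i\}$, the group $\{x,y\}$, and the point $x'=y'$ so that points of different groups are at distance $T_n$. Then $W_n$ holds for $d(x,y)=T_n-1$ and fails for $d(x,y)=T_n$. So $R_{W_n}$ is not $K$-closed for any $K\le T_n-2$.

Let $\mathcal P_n$ be the PDS that Lemma 2 associates with this system. An NFA of size $m$ for its predecessors yields a formula of size $\mathrm{poly}(m)$ for $R_{W_n}$. By Lemma 7, this formula is $2^{\mathrm{poly}(m)}$-closed. Hence $2^{\mathrm{poly}(m)}\ge T_n-1$, which gives $m\ge T_{n-2}$ for large $n$. ∎

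## 6 Examples of elastic structures

**Homogeneous metric structures.** A *metric structure* has finitely many base relations and one measure, an integer metric $d$. It is *homogeneous* if every isometric isomorphism between finite substructures extends to an automorphism. We call it *finitely bounded* if there is a universal sentence $\psi$ such that a finite metric structure embeds into it exactly when it satisfies $\psi$.

Examples are $\mathbb U$, its generically ordered or coloured versions, and its variants that omit a clique or short odd cycles [2, 7].

**Proposition 15.** *Every finitely bounded homogeneous metric structure is elastic and tractable.*

*Proof.* The laws are symmetry and the triangle inequality. Let $\kappa\ge1$ bound the constants of $\psi$. Changing the metric of a finite substructure without changing its $\kappa$-profile preserves $\psi$. This is stretching.

It follows that a description of a region is realized exactly when it is consistent and, with its profile read as a metric, describes a model of $\psi$. This can be checked in polynomial time.

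For contraction, let $a'\preceq_K a$ be nonempty tuples and let $b$ be an atom. We use Katětov's extension formula [17]:
$$f(i)=\min_j\big(d(b,a_j)+d(a'_j,a'_i)\big).$$
Clearly $|f(i)-f(l)|\le d(a'_i,a'_l)$. Also $f(i)+f(l)\ge d(a_i',a_l')$, because $d(b,a_j)+d(b,a_h)\ge d(a_j',a_h')$ for all $j,h$. So $f$ extends the distances of $a'$ to a pseudometric with one more point. This pseudometric is below $\mathrm{val}(ab)$, since $f(i)\le d(b,a_i)$.

If $f(i)\le K$ is attained at $j$, then $d(a'_j,a'_i)=d(a_j,a_i)$, and so $f(i)\ge d(b,a_i)$. Thus the new pseudometric has the $K$-profile of $ab$. By stretching, it is realized by a tuple $a''b''$ with the base type of $ab$. By homogeneity, some automorphism maps $a''$ to $a'$. Let $b'$ be the image of $b''$. ∎

**The rational Urysohn space.** Consider the Fraïssé limit of the finite rational metric spaces, with tests $d\le c$ and $d<c$ for integer $c$. These are the tests of the two measures $p=\lceil d\rceil$ and $s=\lfloor d\rfloor+1$. Take $\kappa=1$. As laws take the symmetry of $p$ and $s$, together with
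$$p\le s\le1+p,\qquad p(x,z)\le p(x,y)+p(y,z),\qquad s(x,z)\le s(x,y)+p(y,z).$$
Below, $\epsilon$ is a sufficiently small positive rational.

For stretching, consider a finite valuation in which $s\ge1$ and $p$ vanishes exactly on equal entries. Put $d=p$ where $s=p+1$, and $d=(1-\epsilon)p$ where $s=p$. These distances have the required measures. A triangle inequality could fail only if $p(x,z)=p(x,y)+p(y,z)$ and one of the two summands is scaled down. But then the last law and symmetry force $d(x,z)$ to be scaled down too. The same argument solves the region problem in polynomial time.

For contraction, let $a'\preceq_K a$. Write $p_j,s_j$ for the measures of $(b,a_j)$, and $p'_{ji},s'_{ji}$ for those of $(a'_j,a'_i)$. Put $r_j=p_j$ if $s_j=p_j+1$, and $r_j=p_j-\epsilon$ otherwise. The laws and $a'\preceq_K a$ give $r_j+r_h\ge d(a_j',a_h')$. As above, there is therefore a point $b'$ with
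$$d(b',a_i')=\min_j\big(r_j+d(a'_j,a'_i)\big).$$
Taking $j=i$ shows that the measures of $(b',a'_i)$ are at most $p_i$ and $s_i$. For $j\ne i$, the number $r_j+d(a'_j,a_i')$ has measures
$$p_j+p'_{ji}\qquad\text{and}\qquad\min(s_j+p'_{ji},\ p_j+s'_{ji}).$$
If one of these sums is at most $K$, its primed summand has the same value in $a$. By the laws, the sum is then at least $p_i$, respectively $s_i$. Hence $a'b'\preceq_K ab$.

So this structure is elastic and tractable. Theorems 8 and 13 also hold with arbitrary rational constants in the tests, since we can scale all distances by a common denominator.

**Normed bit vectors.** Measures need not be binary. Consider the Fraïssé limit of the finite vector spaces over $\mathbb F_2$ with an integer-valued norm (cf. [19]). It is a normed version of the bit vector atoms of [8]. The measures are $\|x_1+\dots+x_r\|$ for $r\ge1$, and the laws say that a valuation is a seminorm on $\mathbb F_2^n$.

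Every finite valuation is realized, by passing to the quotient by its kernel. This gives stretching and decides the region problem. For contraction, let $a'$ induce $\|\cdot\|'$ on $\mathbb F_2^n$, and let $ab$ induce $\|\cdot\|$ on $\mathbb F_2^{n+1}$. The seminorm
$$w\mapsto\min_{v\in\mathbb F_2^n}\big(\|w+v\|+\|v\|'\big)$$
extends $\|\cdot\|'$ and lies below $\|\cdot\|$. It has the same $K$-profile as $\|\cdot\|$, because $\|v\|'\le K$ implies $\|v\|'=\|v\|$. By homogeneity it is realized over $a'$. So Theorem 8 applies.

**Products.** The product of two elastic structures carries the base relations, measures and laws of each factor on the corresponding coordinate. Both axioms hold coordinatewise, so the product is elastic. One can therefore combine several independent metrics with arbitrary oligomorphic data.

## 7 Limits of preservation of regularity

**Metrically homogeneous graphs.** A connected graph is *metrically homogeneous* if its path metric is homogeneous. In Cherlin's catalogue of these graphs [7] (see also [2]), the members of infinite diameter are of three kinds:

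- the tree-like graphs, in which all blocks are cliques of one size and all vertices lie in the same number of blocks;
- the generic bipartite graph of infinite diameter;
- Fraïssé limits of integer metric spaces that omit finitely many finite spaces, namely short triangles of odd perimeter or a clique.

**Theorem 16.** *An infinite graph from Cherlin's catalogue preserves regularity if, and only if, it is elastic.*

*Proof.* Graphs of finite diameter are oligomorphic, and graphs of the third kind fall under Proposition 15. By Theorem 8, it remains to show that the first two kinds do not preserve regularity.

Call a walk *straight* if any two vertices that are two steps apart on it are at distance $2$. Shortest paths are straight. In a tree-like graph every straight walk is a shortest path, and in a bipartite graph every walk has the parity of the distance between its ends. In both cases, two vertices are at even distance exactly when a straight walk of even length joins them. A Horn system that remembers the last edge defines this relation.

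However, the graph is vertex-transitive, so all pairs at distance above $2r+1$ have isomorphic $r$-neighbourhoods. By Gaifman's locality theorem [15], a first-order formula is constant on all sufficiently distant pairs. Hence even distance is not definable, and Lemma 2 applies. ∎

**The weakest hypothesis.** The strongest generalization of the theorem of [8] would replace oligomorphicity by preservation of regularity itself, which is clearly necessary. This suffices for deciding reachability, but not for constructing the automaton.

**Theorem 17.**

1. *If $\mathbb A$ has a decidable theory and preserves regularity, then reachability over $\mathbb A$ is decidable.*
2. *Some structure with a finite vocabulary and a decidable theory preserves regularity, but not effectively.*

*Proof.* (1) By Lemma 2, it suffices to decide emptiness of $R_X$. Search in parallel for a tree $t$ for $X$ with $R_t\neq\emptyset$, and for formulas that satisfy all clauses and make $X$ empty. Both kinds of certificate can be checked in the theory. One of them exists, since the least solution is definable.

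(2) We first use an infinite vocabulary. For $t\ge3$, let $\mathbb U_t$ be the graph of the Fraïssé limit of the finite integer metric spaces of diameter at most $t$. Let $2\mathbb U_t$ consist of two disjoint copies of it. This graph is oligomorphic and disconnected, and its theory is decidable uniformly in $t$.

If $2^q<t$, then the graphs $2\mathbb U_t$ and $\mathbb U$ satisfy the same sentences of quantifier rank $q$. To see this, let Duplicator preserve all distances up to $2^j$ when $j$ rounds of the Ehrenfeucht–Fraïssé game remain. Suppose that the current tuples are $a$ and $a'$, and that Spoiler extends $a$ by $b$. Put $J=\{i:d(b,a_i)\le2^{j-1}\}$.

If $J$ is empty, Duplicator plays at distance at least $t$ from all of $a'$. Otherwise the points $a'_i$ with $i\in J$ lie in one component and have the same mutual distances as the corresponding $a_i$. She plays in this component, at distance
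$$\min_{i\in J}\big(d(b,a_i)+d(a'_i,a'_h)\big)$$
from each $a'_h$ in it, truncated at $t$ if the component is $\mathbb U_t$. As in Proposition 15, such a point exists and preserves distances up to $2^{j-1}$.

Let $C_i=2\mathbb U_{t+3}$ if the $i$-th Turing machine halts after exactly $t$ steps, and let $C_i=\mathbb U$ if it never halts. Let $\mathbb A$ consist of the sequences in $\prod_iC_i$ that differ from a fixed sequence in finitely many places. For each $i$ it has three binary relations: adjacency $E_i$ in coordinate $i$, equality in coordinate $i$, and equality in all coordinates above $i$.

The relations with index at most $n$ define the same sets as the product of $C_0,\dots,C_n$ and an infinite pure set. This product is elastic. Every input mentions finitely many relations, so $\mathbb A$ preserves regularity.

To decide a sentence of rank $q$ with indices at most $n$, run the machines $0,\dots,n$ for $2^q$ steps. Replace $C_i$ by $\mathbb U$ for each machine that is still running. Playing the above game coordinatewise shows that the truth value does not change. All factors are now known and have decidable theories, so the Feferman–Vaught theorem [13] decides the sentence.

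On the other hand, the transitive closure of $E_i$ is the full relation exactly when machine $i$ never halts. A formula for it is therefore not computable from $i$. By Lemma 2, preservation of regularity is not effective.

It remains to make the vocabulary finite. Enumerate the relations of $\mathbb A$ as $H_1,H_2,\dots$. Build $\mathbb B$ by adding to the universe of $\mathbb A$ disjoint classes of new elements, each class *anchored* at a pair of $\mathbb A^2$. Every pair $(x,y)$ receives infinitely many infinite classes. It also receives infinitely many classes of size $j$ whenever $H_j(x,y)$ holds. An old element $x$ is anchored at $(x,x)$. The vocabulary of $\mathbb B$ names only the old elements, the equivalence of lying in one class, and the anchor relation. Each $H_j$ is definable in $\mathbb B$, uniformly in $j$.

Fix $w$. Describe a tuple of length at most $w$ by its anchors and its *pattern*. The pattern records which entries are old, which are equal, which share a class, and the class sizes truncated at $w$. There are finitely many patterns, and they are definable in $\mathbb B$. For each pattern, the anchors that occur with it are given by a computable quantifier-free formula of $\mathbb A$.

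Two tuples of length below $w$ with the same description have the same descriptions of one-point extensions. Indeed, such a tuple cannot exhaust a class of size at least $w$, and each available kind of class has infinitely many copies.

By induction, every formula of $\mathbb B$ with at most $w$ variables translates effectively, pattern by pattern, into formulas of $\mathbb A$ about the anchors. In the same way, a Horn system with at most $w$ variables per clause translates into one over $\mathbb A$, with unknowns indexed by patterns. So $\mathbb B$ has a decidable theory and preserves regularity. The transitive closures of the relations $E_i$ show again that it does not do so effectively. ∎

## 8 Conclusions

Effective preservation of regularity requires neither finitely many orbits nor termination of plain saturation. It holds for all elastic atoms with a decidable theory, through saturation with a closure step at a computable threshold. For tractable atoms, reachability has the same complexity as for equality atoms, although the automaton of predecessors can have non-elementary size.

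We have not obtained a structural characterization of all atoms that effectively preserve regularity. Elasticity is sufficient, and we have proved it necessary only within Cherlin's catalogue. Theorem 17 shows that a general characterization must involve more than definability of least solutions and decidability of the theory.

## References

1. R. Alur, D. L. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.
2. A. Aranda, D. Bradley-Williams, J. Hubička, M. Karamanlis, M. Kompatscher, M. Konečný, M. Pawliuk. Ramsey expansions of metrically homogeneous graphs. arXiv:1707.02612.
3. I. Ben Yaacov, T. Tsankov. Locally $\aleph_0$-categorical theories and locally Roelcke precompact groups. arXiv:2603.09711.
4. M. Bojańczyk. Star height via games. *LICS*, 2015. arXiv:1708.03603.
5. A. Bouajjani, J. Esparza, O. Maler. Reachability analysis of pushdown automata: Application to model-checking. *CONCUR*, 1997.
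6. T. Cathcart Burn, L. Ong, S. Ramsay, D. Wagner. Initial limit Datalog: a new extensible class of decidable constrained Horn clauses. arXiv:2104.14175.
7. G. Cherlin. *Homogeneous Ordered Graphs, Metrically Homogeneous Graphs, and Beyond.* Cambridge University Press, 2022.
8. L. Clemente, S. Lasota. Reachability analysis of first-order definable pushdown systems. *CSL*, 2015. arXiv:1504.02651.
9. L. Clemente, S. Lasota. Timed pushdown automata revisited. *LICS*, 2015.
10. L. Clemente, S. Lasota, R. Lazić, F. Mazowiecki. Timed pushdown automata and branching vector addition systems. *LICS*, 2017.
11. T. Colcombet, C. Löding. The nesting-depth of disjunctive $\mu$-calculus for tree languages and the limitedness problem. *CSL*, 2008.
12. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
13. S. Feferman, R. L. Vaught. The first order properties of products of algebraic systems. *Fund. Math.* 47, 1959.
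14. A. Finkel, B. Willems, P. Wolper. A direct symbolic approach to model checking pushdown systems. *INFINITY*, 1997.
15. H. Gaifman. On local and non-local properties. *Logic Colloquium '81*, 1982.
16. M. Kaminski, B. Cuenca Grau, E. V. Kostylev, B. Motik, I. Horrocks. Foundations of declarative data analysis using limit Datalog programs. arXiv:1705.06927.
17. M. Katětov. On universal metric spaces. *General Topology and its Relations to Modern Analysis and Algebra VI*, 1988.
18. A. S. Murawski, S. J. Ramsay, N. Tzevelekos. Reachability in pushdown register automata. *MFCS*, 2014.
19. P. Niemiec. Universal valued Abelian groups. *Adv. Math.* 235, 2013.
20. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.
21. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theor. Comput. Sci.* 6, 1978.
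22. P. Z. Revesz. A closed-form evaluation for Datalog queries with integer (gap)-order constraints. *Theor. Comput. Sci.* 116, 1993.
23. L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
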